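# Group gradings on the simple Lie algebras $E_6$, $E_7$, $E_8$: classification up to isomorphism in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to isomorphism, all gradings by arbitrary groups on the simple Lie algebras of types $E_6,E_7,E_8$ over any algebraically closed field. As consequences we classify their fine gradings in prime characteristic, and we determine the components of the moduli spaces of commuting $n$-tuples in their compact automorphism groups for all $n$.

## 1. Introduction

Let $\mathbb F$ be algebraically closed of characteristic $p\ge0$. Let $\mathfrak g$ be the simple Lie algebra of type $E_l$ over $\mathbb F$, that is, the Chevalley algebra modulo its centre. Put $K=\operatorname{Aut}\mathfrak g$. Two $G$-gradings on $\mathfrak g$ are *isomorphic* if an element of $K$ carries each component of one to the component of the same degree of the other.

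In characteristic $0$, gradings have been classified up to isomorphism for all simple Lie algebras outside type $E$ (see [EK1, DEK]). For type $E$ the best previous results are the following.

* Over $\mathbb C$, Yu [Y1] classified up to conjugacy the subgroups called *tight* below. He described the Weyl groups of the maximal ones and of some others, often through exact sequences. In particular each algebra has 14 fine gradings (see also [DV] for $E_6$).
* Elduque and Kochetov [EK2] reduced the isomorphism problem to finding all almost fine gradings together with the actions of their Weyl groups.
* Draper, Elduque and Kochetov [DEK] classified the special pure gradings in characteristic $0$. They state the general problem as open.
* Gradings by cyclic groups are classified in every characteristic [KY]. The classification of fine gradings in prime characteristic is posed as an open problem in [DE].

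Call a smooth diagonalizable subgroup $Q\subset K$ **tight** if $C_K(Q)^\circ=Q^\circ$. Write $X=X(Q)$ for its character group, $U=U(Q)$ for the torsion subgroup of $X$, and
$$W=W(Q)=N_K(Q)/C_K(Q)\subset\operatorname{Aut}X.$$
A homomorphism $\alpha:X\to G$ defines a grading $\Gamma(Q,\alpha)$, in which the weight space $\mathfrak g_\lambda$ has degree $\alpha(\lambda)$.

Section 2 lists 17, 21 and 20 groups for $E_6$, $E_7$ and $E_8$, each with an explicit pair $(X,W)$. If $p>0$, delete the entries for which $p$ divides $|U|$.

**Theorem A.** *Let $G$ be any group. Every $G$-grading on $\mathfrak g$ is isomorphic to some $\Gamma(Q,\alpha)$ with $Q$ in the list and $\alpha$ injective on $U$. Two such gradings $\Gamma(Q,\alpha)$ and $\Gamma(Q',\alpha')$ are isomorphic if and only if $Q=Q'$ and $\alpha'\in\alpha\circ W$.*

**Corollary B.** *Up to equivalence, the fine gradings in characteristic $p>0$ correspond to those in characteristic $0$ whose universal group has no $p$-torsion. Corresponding gradings have the same universal group and Weyl group. Their numbers for $(E_6,E_7,E_8)$ are*

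| $p=2$ | $p=3$ | $p=5$ | $p>5$ |
|---|---|---|---|
| $(3,2,4)$ | $(10,12,11)$ | $(14,14,13)$ | $(14,14,14)$ |

**Corollary C.** *Let $K_c$ be the compact form of $K(\mathbb C)$. The components of $\operatorname{Hom}(\mathbb Z^n,K_c)/K_c$ correspond bijectively to pairs consisting of an entry of the list and a $W$-orbit of embeddings $U\hookrightarrow(\mathbb Q/\mathbb Z)^n$. For example, $\operatorname{Hom}(\mathbb Z^n,E_8)$ has $12$, $2160$ and $675985$ components for $n=3,4,5$.*

The value $12$ agrees with the classification of commuting triples in [BFM].

We do not claim the list of conjugacy classes over $\mathbb C$ as new. The new results are the explicit action of every Weyl group, the resulting classification of gradings, its extension to all characteristics, and the corollaries. We rederive the list because our method computes Weyl groups by classifying *pairs* consisting of a tight group and a weight. The main tool, Lemma 1, generalizes Hesselink's complementary lattices and the stabilizer computation in [DEK, §3]. It uses the root transvections of Han and Vogan [HV].

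## 2. The list

Put $k=l-5\in\{1,2,3\}$. Let $T$ be a maximal torus of $K$, with root system $\Phi$, root lattice $R$ and weight lattice $R^*$. Roots have norm $(\alpha,\alpha)=2$.

Put $m(\lambda)=\dim(\operatorname{Lie}K)_\lambda$. A *weight* is a nonzero $\lambda\in X$ with $m(\lambda)>0$. Let $\Psi$ be the set of weights of infinite order. A row applies to all three algebras unless stated otherwise.

### Rows 1–5

Here **$W$ is the stabilizer of $\Psi$ in $\operatorname{Aut}X$**, except that for $U=\mathbb Z_3^3$ or $\mathbb Z_4^3$ we also require determinant $1$ on $U$.

In row 1, $(\Sigma,U)$ is $(\Phi,0)$, or $(F_4,\mathbb Z_2^k)$, or one of the following:

* for $E_6$: $(A_2,\mathbb Z_2^3)$ or $(G_2,\mathbb Z_3^2)$;
* for $E_7$: $(C_3,\mathbb Z_2^3)$ or $(A_1,\mathbb Z_3^3)$;
* for $E_8$: $(G_2,\mathbb Z_3^3)$.

Roots of a simply laced system count as short. In rows 2 and 3, $U=O+V$ with $O\cong\mathbb Z_2^3$ and $V\cong\mathbb Z_2^k$, and $P=O\triangle V$ is the symmetric difference.

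| Row | $X$ | $\Psi$ |
|---|---|---|
| 1 | $\mathbb Z\Sigma\oplus U$ | long roots; $\gamma+U$ for short roots $\gamma$ |
| 2 | $\mathbb Ze\oplus U$, with $O\cap V=0$ | $\pm e+U$; $\pm2e+P$ |
| 3 | $\mathbb Ze_1\oplus\mathbb Ze_2\oplus U$, with $O\cap V=\langle z\rangle\ne0$ | $\pm e_i+U$; $\pm e_1\pm e_2+P$; $\pm2e_i+z$ |
| 4 ($E_7$) | $\mathbb Ze\oplus\mathbb Z_4^2\oplus\mathbb Z_2z$ | $\pm e+U$; $\pm2e+z$ |
| 5 ($E_8$) | $\mathbb Ze\oplus\mathbb Z_4^3$ | $\pm e+u$ with $2u\neq0$; $\pm2e$ |

### Rows 6–10

These are given by an element $w\in\operatorname{Aut}\Phi$ of order $d$ and a lattice $E$ with $(1-w)R\subset E\subset R$. The group is generated by a lift of $w$ and the annihilator $E^\perp\subset T$. Its character group is $X=\langle g\rangle\oplus R/E$, with $g$ of order $d$.

Let $N$ consist of all automorphisms of $X$ that fix $g$ and act on $X/\langle g\rangle$ as some $y\in\operatorname{Aut}\Phi$ with $yw=wy$ and $yE=E$.

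If $w$ is *elliptic*, meaning that $1$ is not an eigenvalue, then $R/(1-w)R$ carries the alternating form (cf. [R2])
$$b(\lambda,\mu)=((1-w)^{-1}\lambda,\mu)\bmod\mathbb Z .$$
In rows 8–10, $N$ turns out to be the group of automorphisms fixing $g$ and preserving $b$ on $X/\langle g\rangle$.

**Row 6.** Take $w=-s_\alpha$ and $E=(1-w)R$, so that $X\cong\mathbb Z\times\mathbb Z_2^{l-1}$. For $E_7$, where the roots orthogonal to $\alpha$ are $\pm\varepsilon_i\pm\varepsilon_j$, also take $E=(1-w)R+2\mathbb Z\varepsilon_1$, so that $X\cong\mathbb Z\times\mathbb Z_2^5$. In all cases $W=N$.

**Row 7.** Take $w=-1$, and let $E/2R$ be totally singular for $\frac12(\lambda,\lambda)\bmod2$, of dimension $i\in\{0,\dots,k+1\}$. Then $X\cong\mathbb Z_2^{l+1-i}$. For $E_7$ also take $E=2R^*$. If $i\ge3$, then $W$ is the stabilizer of $m$. In all other cases $W=N$. These are the gradings of [DEK].

**Row 8** ($E_6$, $E_8$). Take $w$ elliptic of order $3$ and $E=(1-w)R$, so that $X\cong\mathbb Z_3^4$ or $\mathbb Z_3^5$. Then $W$ consists of the automorphisms that send $g$ to $\epsilon g$ and multiply $b$ by $\epsilon$, for $\epsilon=\pm1$.

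**Row 9.** Take $-w$ in Carter's class $D_4(a_1)$ and $E=(1-w)R$. Write
$$X=M\oplus\langle u_1,\dots,u_{k-1}\rangle\cong\mathbb Z_4^3\times\mathbb Z_2^{k-1},\qquad M=\langle g,y_1,y_2\rangle,\quad b(y_i,u_j)=0.$$
Then $W$ is generated by $N$ and the stabilizer of $2g$ in $SL(M)$, the latter acting trivially on the $u_j$.

**Row 10.** Let $d=k+2$. Take $w$ elliptic of order $d$ and $E=(1-w)R^*$. Then $X\cong\mathbb Z_d^3$ and $W=SL_3(\mathbb Z_d)$.

### Rows 11–14

**Row 11.** $X=\mathbb Z_3^3\times\mathbb Z_2^k$ and $W=SL_3(3)\times GL_k(2)$. For $E_6$ there is also $X=\mathbb Z_3^2\times\mathbb Z_2^3$, with $W=\operatorname{Aut}X$.

**Row 12.** $X=\mathbb Z_2^2\oplus O\oplus V$, with $O\cong\mathbb Z_2^3$ and $V\cong\mathbb Z_2^k$. Here $W$ is the stabilizer of the unordered pair $\{O,V\}$.

**Row 13.** There is one entry $X\cong\mathbb Z_4\times\mathbb Z_2^{k+3-j}$ for each $0\le j<k$. Start from the $\mathbb F_2$-space with basis $g,h,t,y_1,y_2,z_1,\dots,z_{k-1}$. Let $X_1$ be its quotient by the relations $y_i=z_i$ for $i\le j$. Obtain $X$ by adjoining $e$ with $2e=g+h$.

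Let $P_k$ consist of the first $2^{k-1}$ terms of $0,\ z_1,\ z_2,\ z_1+z_2+g$, and put
$$P=\big(\langle g\rangle+\{0,y_1,y_2,y_1+y_2+h\}\big)\cup\big(t+\langle h\rangle+P_k\big).$$
Then $W$ consists of the automorphisms of $X$ that map $P$ to a translate of $P$.

**Row 14** ($E_7$). Let $\Lambda$ be the root lattice of $F_4$ and $\Lambda_0$ the span of its long roots. Then $X=\mathbb Z_2g\oplus\Lambda/2\Lambda_0\cong\mathbb Z_4^2\times\mathbb Z_2^3$. Here $W$ consists of the automorphisms that fix $g$ and act on $X/\langle g\rangle$ through the group generated by $W(F_4)$ and $1+\operatorname{Hom}(\Lambda/\Lambda_0,2\Lambda/2\Lambda_0)$.

### The statement to be proved over $\mathbb C$

For an abelian subgroup of $K^\circ$, let $\beta$ be the commutator pairing of its lifts to the simply connected cover.

**Theorem D.** *Over $\mathbb C$, rows 1–14 list the conjugacy classes of tight subgroups without repetition, with their Weyl groups. The finite tight subgroups of $K^\circ$ with $\beta=1$ are: for $E_6$, row 10; for $E_7$, row 10 and row 7 with $E=2R^*$.*

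Sections 3–5 prove this by induction on $l$, working over $\mathbb C$.

## 3. Tools

We use three known facts.

**(F1)** [EK2, §6; Y2, §3.1] Let $Q$ be tight and $\gamma\in\Psi$. Then $m(\gamma)=1$ and $2\gamma\notin\Psi$. The image $\Sigma$ of $\Psi$ in $X/U$ is a root system, possibly nonreduced. The reflection $s_\gamma:\lambda\mapsto\lambda-\langle\lambda,\gamma^\vee\rangle\gamma$ lies in $W$.

**(F2)** Suppose a finite abelian group acts through $PGL_n$ with no nonzero fixed vector in $\mathfrak{sl}_n$. The projective representation is then irreducible. So the radical of its commutator form is its kernel and has index $n^2$, and this form determines the action up to conjugacy.

**(F3)** [KT] Call a set $P$ in an affine space over $\mathbb F_2$ *balanced* if every polynomial of degree at most $2$ sums to zero over $P$. A nonempty balanced set with fewer than 16 points is one of the following: a 3-flat; the symmetric difference of two 3-flats meeting in a line (12 points); the symmetric difference of two 3-flats meeting in a point (14 points).

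The next lemma holds for any semisimple Lie algebra.

**Lemma 1 (descent).** *Let $A$ be tight and $g$ a weight of finite order $d$. Put $B=\ker g$, and choose $a\in A$ with $g(a)=e^{2\pi i/d}$.*

*(a) $S=C_K(B)^\circ$ is a torus of dimension $\sum_{j\bmod d}m(jg)$, and $Q=BS$ is tight. The element $a$ induces $w\in W(Q)$, which has order $d$ on $S$ and is trivial on $U(Q)$. The subgroup $E=B^\perp\subset X(Q)$ is torsion-free, contains $(1-w)X(Q)$, and contains no weight. If $A$ is finite, $w$ is elliptic on $\operatorname{Lie}S$.*

*(b) For each $x\in B\cap[a,S]$, the automorphism of $A$ that fixes $B$ pointwise and sends $a$ to $ax$ lies in $W(A)$.*

*Suppose moreover that $C_K(Q)=Q$.*

*(c) The $W(Q)$-class of $(w,E)$ determines $(A,g)$ up to conjugacy, and $a$ may be replaced by any lift of $w$.*

*(d) On $X(A)/\langle g\rangle=X(Q)/E$, the stabilizer $W(A)_g$ induces the same group $H$ as the stabilizer of $(w,E)$ in $W(Q)$. If $[a,S]$ contains the $d$-torsion of $B$, then $W(A)_g$ consists of all automorphisms that fix $g$ and induce an element of $H$.*

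*Proof.* (a) The algebra $\mathfrak g^B$ is reductive. Its $a$-fixed part is $\operatorname{Lie}A$, which is central in it. A semisimple automorphism of a nonzero semisimple Lie algebra has nonzero fixed vectors [BM], so $\mathfrak g^B$ is abelian. The rest follows because $B$ commutes with $a$ and surjects onto $Q/S$.

(b) Conjugate by a suitable element of $S$.

(c) We have $S=(S^a)^\circ[a,S]$ and $(S^a)^\circ=A^\circ\subset B$. So the lifts of $w$ form the coset $aQ=aB[a,S]$, and each is $S$-conjugate to an element of $aB$.

(d) An element of $N_K(A)$ fixing $g$ normalizes $B$, $Q$ and $aB$, so it stabilizes $(w,E)$. Conversely, let $n\in N_K(Q)$ stabilize $(w,E)$. Then $nan^{-1}$ lifts $w$, so after multiplying $n$ by an element of $S$ we have $nan^{-1}\in aB$. Finally, an automorphism fixing $g$ and all of $B$ sends $a$ to $ax$ with $x\in B$ and $x^d=1$. Apply (b). ∎

We call $(Q,w,E)$ the *descent* of $(A,g)$. The *type* of $g$ is the root system of $Q$. We say $g$ has *Cartan type* if $Q$ is a maximal torus.

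There is a converse construction. Let $Q=C_K(Q)$ be tight, and let $w\in W(Q)$ be elliptic and trivial on $U$. Suppose $(1-w)X$ contains no weight. Then a lift of $w$ and $Q^w$ generate a finite tight group with descent $(Q,w,(1-w)X)$.

## 4. Tight groups of positive dimension

We reduce to Levi subgroups, as in [Y1]. Simple roots are numbered as in Bourbaki.

Let $Q$ be tight with $S=Q^\circ\ne1$. Conjugate so that a generic cocharacter of $S$ is dominant. Then $Q\subset L\rtimes\Theta$, where $L=C_{K^\circ}(S)$ is the Levi subgroup of a proper set $I$ of simple roots, and $\Theta$ is the image of $Q$ in the group of diagram automorphisms. Put $\mathfrak l'=[\operatorname{Lie}L,\operatorname{Lie}L]$.

The centre $Z$ of $L$ is a torus, and $\Theta$ permutes a basis of its characters. So $Z^\Theta$ is connected. It follows that $S=Z^\Theta=Q\cap Z$ and $Z=S[\Theta,Z]$. The group $\bar Q=Q/S\subset(L/Z)\rtimes\Theta$ has character group $U$ and no nonzero fixed vector in $\mathfrak l'$.

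Moreover, $\bar Q$ determines $Q$ up to $Z$-conjugacy. This is clear if $\Theta=1$. Otherwise, conjugating by $Z$ makes two such groups share an outer element. Lifts commuting with that element are unique modulo $Z^\Theta=S$. Consequently:

**(∗)** *Every automorphism of $U$ induced by $N_{L/Z}(\bar Q)$ comes from an element of $W$ that is trivial on $X/U$.*

### 4.1. The possible sets $I$

**Inner case, $\beta=1$.** By (F2), $I$ has no component of type $A$. So $I$ is empty or of type $D_4,\dots,D_7,E_6$ or $E_7$.

**Inner case, $\beta\ne1$.** The centre of the simply connected group lies in the subgroup generated by the coroots of $I$. Thus $I\supset\{1,3,5,6\}$ for $E_6$, and $I\supset\{2,5,7\}$ for $E_7$. By (F2), the centre projects nontrivially to each factor $SL_n$, and all such factors have the same $n$, a power of $3$ or $2$ respectively. This leaves $2A_2$ in $E_6$, and $3A_1$, $D_4+A_1$, $D_5+A_1$, $D_6$ in $E_7$.

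**Outer case.** Here $l=6$. Outer elements invert the centre $\mu_3$, so $\beta=1$ on $Q\cap K^\circ$. By (F2), no two components of $I$ are interchanged.

A component contained in $\{2,4\}$ must be $A_1$, by (F2) and because $Q\cap K^\circ$ has index $2$. The other node of $\{2,4\}$ then generates a $Q$-stable copy of the standard representation of this $A_1$. Since $Q$ acts commutatively on it, this contradicts (F2). So $I$ is $\emptyset$, $D_3=\{3,4,5\}$, $D_4$ or $A_5$.

The case $D_5$ is excluded in 4.2. For the others, restricting $\Phi$ to $S$ gives the following table. Triples refer to $E_6$ (outer), $E_7$, $E_8$.

| $I$ | $\Sigma$ | root space dimensions, short to long |
|---|---|---|
| $\emptyset$, inner | $\Phi$ | $1$ |
| $\emptyset,\ 3A_1,\ D_4$ | $F_4$ | $2^k,\ 1$ |
| $D_4$ in $E_6$ (inner); in $E_7$ | $A_2$; $C_3$ | $8$; $8,1$ |
| $2A_2$ in $E_6$ | $G_2$ | $9,\ 1$ |
| $E_6$ in $E_7$; in $E_8$ | $A_1$; $G_2$ | $27$; $27,1$ |
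| $D_4,\ D_5+A_1,\ D_7$ | $BC_1$ | $2^{k+3},\ 2^k+6$ |
| $D_3,\ D_4+A_1,\ D_6$ | $BC_2$ | $2^{k+2},\ 2^k+4,\ 1$ |
| $A_5,\ D_6,\ E_7$ | $BC_1$ | short: $20,32,56$; long: $1$ |

The spaces of dimension $2^k+6$ and $2^k+4$ are vector representations of the orthogonal factor of $\mathfrak l'$.

### 4.2. The possible groups $\bar Q$

For $I=\emptyset$, $3A_1$ or $2A_2$, the group $\bar Q$ is unique by (F2). For $I=E_6$ or $E_7$ it is given by Theorem D in smaller rank.

Suppose that $\mathfrak l'$ has a factor $\mathfrak{so}_n$ and that the preimage of $\bar Q$ in $O_n$ is abelian. As $\mathfrak{so}_n$ has no fixed vector, the vector representation is a sum of $n$ distinct real characters. They form a set $P$ in an affine space over $\mathbb F_2$, and the preimage is the group of affine functions on $P$.

A function $x$ has determinant $(-1)^{\sum_Px}$. Two functions $x,y$ of determinant $1$ have commutator $(-1)^{\sum_Pxy}$ in $\mathrm{Spin}_n$. Since a reflection centralizes the group, $P$ determines it up to $SO_n$-conjugacy, and every affine automorphism of $P$ is induced by $SO_n$.

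**Inner case, $\beta=1$.** Here $P$ is balanced. By (F3), $D_5$ is impossible, and $P$ is unique for $D_4$, $D_6$ and $D_7$. For $D_6$ it is invariant under a translation $z$, so $m(z)=6$.

**$D_4+A_1$ and $D_5+A_1$.** The centre of simply connected $E_7$ is generated by $(-1,-1)\in\mathrm{Spin}_n\times SL_2$. The weights of $\mathfrak{sl}_2$ form $V\setminus0$ with $V\cong\mathbb Z_2^2$. Equality of the two commutator forms says that $D=P\triangle(q+V)$ is balanced for every point $q$.

Take $q\in P$, so that $0<|D|\le n+2$. Either $D$ is a 3-flat, or $n=10$, $|D|=12$ and $D$ meets $q+V$ in three points. In the second case $D$ is invariant under a translation $z\notin V$. Replacing $q$ by $q+z$ then replaces $D$ by $D\triangle(q+V+\langle z\rangle)$, which has 8 points. So $P\cong O\triangle V$, as in row 3 for $n=8$ and row 2 for $n=10$.

**Outer $D_3$ and $D_4$.** The vector representation is a root space, so the preimage is abelian. Its determinant $\delta=\sum_{q\in P}q$ is the nontrivial character of $\Theta$. Since $\beta=1$ on $\ker\delta$, the lines parallel to $\delta$ that meet $P$ exactly once form a balanced set modulo $\delta$.

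For $n=6$ this set is empty, so $P$ consists of three parallel lines, as in row 3. For $n=8$ it is nonempty, because $\delta\neq0$. So $P$ is the graph of a function of odd weight on a 3-flat. Such a function differs from an affine function at exactly one point, which gives row 2.

**Outer $A_5$.** The inner part has commuting lifts in $SL_6$, so it lies in a maximal torus. Hence the nontrivial character of $\Theta$ is a weight of Cartan type.

**$D_6$ in $E_7$, with $\beta\neq1$.** The centre of simply connected $E_7$ maps onto $\{\pm1\}\subset SO_{12}$. So the preimage $\tilde Q\subset SO_{12}$ has commutator subgroup $\{\pm1\}$. Let $\mathcal Z$ be its centre.

The vector representation is a sum of pairwise nonisomorphic orthogonal irreducibles $\mathcal V_i$. They have a common dimension, 2 or 4, and they are distinguished by the signs by which $\mathcal Z$ acts.

Suppose the dimension is 4. Then $\tilde Q$ acts on each $\mathcal V_i$ as $Q_8\circ Q_8$. The commutator in $\mathrm{Spin}(\mathcal V_i)=SL_2\times SL_2$ is a pair $(\beta_i,\beta_i+\beta)$ of rank 2 alternating forms on $\tilde Q/\mathcal Z=\mathbb F_2^4$. The condition on commutators in $\mathrm{Spin}_{12}$ forces $\beta_1+\beta_2+\beta_3\in\{0,\beta\}$. But polarizing the Pfaffian gives $\beta_i\wedge\beta=1$ for each $i$, while $\beta\wedge\beta=0$. This is a contradiction.

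So there are six planes, each carrying a dihedral group of order 8, and $\mathcal Z\subset\mathbb F_2^6$. The determinants $\delta_i$ are nonzero characters of $\tilde Q/\mathcal Z=\mathbb F_2^2$ with sum zero. Grouping equal ones gives blocks of sizes $(6,0,0)$, $(4,2,0)$ or $(2,2,2)$.

The squares of noncentral elements are the indicators of the blocks. The lifts of $\mathcal Z$ must be central in the preimage in $\mathrm{Spin}_{12}$, so each word of $\mathcal Z$ has the same parity on all three blocks. In case $(4,2,0)$ the last two planes would therefore be isomorphic, which is impossible. In case $(6,0,0)$, the weight $\delta_1$ has Cartan type.

In case $(2,2,2)$, $\mathcal Z$ separates the coordinates, so it contains all 16 words satisfying the parity condition. This determines $\tilde Q$ up to $O_{12}$-conjugacy. Elements of $O_{12}\setminus SO_{12}$ interchange the two lifts of $-1$ to $\mathrm{Spin}_{12}$. Hence exactly one $SO_{12}$-class has the required commutator, and $U\cong\mathbb Z_4^2\times\mathbb Z_2$.

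In this case each $g\in U$ of order 4 occurs in two of the products $\mathcal V_i\otimes\mathcal V_j$, and $2g$ equals two of the $\delta_i$. So $g$ has Cartan type in $\mathfrak{so}_{12}$, and Lemma 1(b) gives all transvections $\lambda\mapsto\lambda+\epsilon(\lambda)g$ with $\epsilon(g)=0$.

These generate $\operatorname{Aut}U$. Indeed, write $U=\langle y_1,y_2,z\rangle$. The transvections give $SL_2(\mathbb Z_4)$ and the maps $y_i\mapsto y_i+z$ and $z\mapsto z+2y_i$. The commutator of the last two is $y_i\mapsto-y_i$.

### 4.3. Row 6

Consider $I=A_5,D_6,E_7$. Apart from $U=\mathbb Z_4^2\times\mathbb Z_2$ and $U=\mathbb Z_4^3$, every case has a weight $g$ of order 2 and Cartan type. Its descent has $w=-s_\alpha$, where $\alpha$ is the highest root, and $E\subset\mathbb ZI$.

The group $\mathbb ZI/(1-w)R$ is elementary abelian of order $2^{l-2}$. The norm of $(1-w)\lambda$ is $4(\lambda,\lambda)-2(\lambda,\alpha)^2$, which is never 2 or 4. So the $15$, $30$, $63$ positive roots of $I$ occupy distinct nonzero classes in groups of order $16$, $32$, $64$. The lattices $E$ containing no root are therefore exactly those of row 6.

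Each of them occurs. A lift $a$ of $w$ acts as an involution on $\mathfrak l'$, so $a^2\in S$, and we can arrange $a^2=1$.

The weight $g$ is the only one of multiplicity $l-1$, so $W=W_g$. Choosing $\lambda$ with $(\lambda,\alpha)=1$ shows $\alpha\in2R+E$. Hence the 2-torsion of $B$ lies in $\ker\alpha=[a,T]$. Lemma 1(d) gives $W=N$.

### 4.4. Rows 1–5

Each remaining case gives at most one class. In the inner cases it exists, because the commutator conditions make the preimage of $\bar Q$ abelian. The three outer cases are the known outer fine gradings of $E_6$ by $\mathbb Z^4\times\mathbb Z_2$, $\mathbb Z^2\times\mathbb Z_2^3$ and $\mathbb Z\times\mathbb Z_2^4$ [DV].

**Determination of $\Psi$.** By (F1), if a root space has dimension $|U|$, every lift of that root is a weight. This covers the short roots in rows 1–4.

* *Row 1.* Lifts of the simple roots span a complement to $U$ that is stable under their reflections. So it contains the long weights.
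* *Row 2.* The long weights are $\pm2e+u+P$ for some $u$. The element $2e$ does not depend on the lift $e$, and $P$ has no nonzero translation symmetry. By (∗), $u$ is fixed by $GL(O)\times GL(V)$. Also $u\notin P$ by (F1). So $u=0$.
* *Row 3.* Choose $e_1$ so that $e_1+e_2+P\subset\Psi$. A long weight $2e_i+u_i$ has $u_i\ne0$. The product $s_{e_i}s_{2e_i+u_i}$ translates $e_i$ by $u_i$. So $u_i$ stabilizes $P$, and $u_i=z$.
* *Row 4.* The long weight is $2e+u$ with $u\notin2U$. By (∗), the class of $u$ modulo $2U$ is invariant under $\operatorname{Aut}U$. So $u$ has order 2.
* *Row 5.* Products of reflections show that the 56 weights over the short root are stable under translation by $2U$. So their complement is a coset $e+2U$. The long weight is $2e+u$ with $u$ fixed by $SL_3(\mathbb Z_4)$, so $u=0$.

**Determination of $W$.** Clearly $W$ preserves $\Psi$. The determinant condition follows from row 10 applied to $\mathfrak l'$. The reverse inclusion has three steps.

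First, $W$ induces all of $\operatorname{Aut}\Sigma$. Reflections suffice unless $\Sigma=A_2$ or $E_6$. In those cases we add the diagram automorphism of $\mathfrak g$, which by uniqueness normalizes $Q$ after multiplication by an element of $L$.

Second, elements of $W$ trivial on $X/U$ induce the asserted group on $U$. This follows from (∗), (F2), Section 4.2 and the transvections generating the Weyl group of row 10. For $U=\mathbb Z_3^2$ we also use the diagram automorphism, which centralizes $S$ and inverts $\beta$.

Third, consider automorphisms that preserve $\Psi$ and are trivial on both $U$ and $X/U$. We call them *translations*. Each is a product of reflections:

* *Row 1.* A translation is determined by its values on the short simple roots $\gamma$. The products $s_\gamma s_{\gamma+u}$ realize all values, because the Cartan matrix of these roots is invertible modulo the exponent of $U$.
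* *Row 2.* The products $s_es_{2e+q}$ translate $e$ by the elements $q\in P$, which generate $U$.
* *Row 3.* Translations are $e_i\mapsto e_i+u_i$ with $u_1+u_2\in\langle z\rangle$. Reflections in the weights $e_1+e_2+P$ give all pairs $(u,u)$, and we obtained $(z,0)$ above.
* *Rows 4 and 5.* The translations are by $2U+\langle z\rangle$ and by $2U$. Short reflections give $2U$, and $s_es_{2e+z}$ gives $z$.

This proves Theorem D in positive dimension.

We also note that **$C_K(Q)=Q$ in rows 1 and 3**. Adjoining an element of the centralizer gives a tight group with the same identity component. By the classification, it has the same $|U|$.

## 5. Finite tight groups

Let $A$ be finite and tight, and let $x\in A$. The centre of $C_K(x)$ centralizes $A$, so it is finite.

Let $J$ be the set of nodes of the (possibly twisted) affine diagram at which $x$ has a nonzero Kac coordinate. The group $C_K(x)$ acts on the centre of $\mathfrak g^x$ through symmetries of the labelled diagram, and this centre is the permutation module on $J$ minus a trivial summand (see [R1]). So $J$ is a single orbit and the coordinates on $J$ all equal 1.

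The order of $x$ is thus the sum of the marks on $J$, doubled in the twisted case. This is at most 6. So **$A$ has exponent at most 6**. If the exponent is a prime power, some weight has that order, because the weights generate $X(A)$.

### 5.1. Weights of order 3, 4 or 5

Let $g$ have order $d\in\{3,4,5\}$ and descent $(Q,w,E)$. Put $\Lambda=\mathbb Z\Sigma$, and let $w_0$ be the elliptic element of order $d$ that $w$ induces on $\Lambda$. We use the conjugacy classes in [C].

**Suppose $\Sigma\ne\Phi$.** There are seven possibilities for $(\Sigma,w_0)$.

| $d$ | $\Sigma$ | $\det(1-w_0)$ | $(m(g),m(2g))$ | order of $A$ |
|---|---|---|---|---|
| 3 | $F_4$ | 9 | $(2,2)$ | $27\cdot2^k$ |
| 3 | $A_2$ | 3 | $(1,1)$ | $72$ |
| 3 | $G_2$ | 3 | $(1,1)$ | $81$ for $E_6$, $243$ for $E_8$ |
| 4 | $BC_2$ | 2 | $(1,0)$ | $2^l$ |
| 4 | $F_4$ | 4 | $(2,0)$ | $2^{l-1}$ |
| 4 | $F_4$ | 8 | $(1,2)$ | $2^l$ |
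| 4 | $C_3$ | 4 | $(1,1)$ | $2^7$ |

**Lemma 2.** *Each line gives at most one class of pairs $(A,g)$, of the stated order. The fifth line requires $k\ge2$.*

*Proof.* We first check that every nonzero class of $\Lambda/(1-w_0)\Lambda$ contains a short root. This is clear when the index is 2 or 3. In the first line each class contains at most three of the 24 short roots. In the fifth line $(1-w_0)\Lambda$ is the long root lattice.

In the last two lines take $w_0:\varepsilon_1\mapsto\varepsilon_2\mapsto-\varepsilon_1$, with $\varepsilon_i\mapsto-\varepsilon_i$ for $i>2$. For $F_4$, with $f=\frac12\sum\varepsilon_i$, representatives are
$$\varepsilon_1,\ \varepsilon_3,\ \varepsilon_4,\ f,\ f-\varepsilon_1,\ f-\varepsilon_3,\ f-\varepsilon_4.$$
For $C_3$ they are $\varepsilon_1+\varepsilon_2$ and $\pm(\varepsilon_1+\varepsilon_3)$. In these two lines the quotient has elements of order 4, so $|2X(A)|\ge4$.

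All lifts of short roots are weights, and $E$ is torsion-free and contains no weight. Hence $E=(1-w)X(Q)$ and $|A|=d\,|U(Q)|\det(1-w_0)$. By Lemma 1(c), it remains to show that $w$ is unique up to conjugacy.

Suppose $Q$ is in row 1. Let $r$ be the exponent of $U$, and let $\Lambda_0$ be spanned by $r\Lambda$ and the long roots. Then $w(\lambda)=w_0\lambda+\theta(\lambda)$ with $\theta\in\operatorname{Hom}(\Lambda/\Lambda_0,U)$. Conjugating by translations changes $\theta$ by an arbitrary map $\eta\circ(1-w_0)$. So only the restriction of $\theta$ to $F=(\Lambda/\Lambda_0)^{w_0}$ matters.

In lines 1, 2, 3, 5, 6, 7, the group $F$ is respectively $0$, $0$, $\mathbb Z_3$, $\mathbb Z_2^2$, $\langle\varepsilon_1\rangle$, $\langle\varepsilon_1+\varepsilon_2\rangle$. Each nonzero element of $F$ is represented by a short root $\gamma$ for which $(1-w_0)\gamma$ is a long root. Since $E$ contains no weight, $\theta|_F$ is injective. The group $W(Q)$ is transitive on such injections.

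For $BC_2$, write $w(e_1)=e_2+u_1$ and $w(e_2)=-e_1+u_2$, where $u_1+u_2\in\langle z\rangle$. Then $E$ contains $2e_1+u_1+u_2$ and $e_1+e_2+u_2$. So $u_1=u_2\notin P$.

Modulo $z$, the set $P$ has 3, 4 or 6 points, and all their permutations are affine. Its complement consists of the sums of three of these points. So the affine group of $P$ is transitive on $U\setminus P$, and uniqueness follows. ∎

**Suppose $\Sigma=\Phi$.** Put $Y=R/(1-w)R$. Every eigenvalue $\zeta$ of $w$ satisfies $|1-\zeta|>1$, so $(1-w)R$ contains no root.

One class has $w^2=-1$ in $E_8$, with $Y=\mathbb Z_2^4$. Nonproportional roots in one class of $Y$ are orthogonal. So the 240 roots meet all 15 nonzero classes, and $E=(1-w)R$. This gives one pair $(A,g)$, with $|A|=64$ and $(m(g),m(2g))=(4,0)$.

The other classes are as follows, with centralizers taken in $\operatorname{Aut}\Phi$.

| $w$ | $Y$ | order of centralizer | order of $\operatorname{Isom}(Y,b)$ |
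|---|---|---|---|
| order 3, $E_6$ | $\mathbb Z_3^3$ | 1296 | 432 |
| order 3, $E_8$ | $\mathbb Z_3^4$ | 155520 | 51840 |
| order 5, $E_8$ | $\mathbb Z_5^2$ | 600 | 120 |
| $-D_4(a_1)$ | $\mathbb Z_4^2\times\mathbb Z_2^{k-1}$ | 192, 768, 18432 | 48, 192, 4608 |

To compute the last $Y$, let $D$ be the $D_4$ subsystem belonging to $-w$. The lattice $R$ projects onto $(\mathbb ZD)^*$, so $(1+w)R=\mathbb ZD$. Hence $|Y/2Y|=2^{l-4}$, while $|Y|=2^{l-2}$ and $4Y=0$.

The radical of $b$ is isomorphic to $(R^*/R)^w$. It is nonzero only for $(E_6,d=3)$ and $(E_7,d=4)$, where it equals $(1-w)R^*/(1-w)R$. The last column follows.

### 5.2. Exponent 2: rows 7 and 12

Choose $g$ with $m(g)$ maximal, and let $(Q,w,E)$ be its descent. Then $U(Q)$ is an elementary 2-group. Since $E$ is torsion-free and contains $2X(Q)$, we have $w=-1$.

Every class of $X(Q)/E$ has total multiplicity at most $2m(g)=2\dim Q$. This excludes three rows:

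* in row 2, the weights $o$ and $\pm2e+o$ are congruent for $o\in O\setminus0$;
* in row 3, the five weights $z$ and $\pm2e_i+z$ are congruent;
* in row 6, some weight has multiplicity $l-1$.

So $Q$ is in row 1.

If $Q=T$, the lattices $E\supset2R$ without roots are those of row 7, up to $\operatorname{Aut}\Phi$ [DEK, §4]. For $i\ge3$, the group $W$ is computed in [DEK, §5]. Otherwise $g$ is the only weight of multiplicity $l$, and Lemma 1(d) gives $W=N$.

If $Q\ne T$, use Tits's construction
$$\mathfrak g=\operatorname{Der}\mathcal C\oplus(\mathcal C_0\otimes\mathcal J_0)\oplus\operatorname{Der}\mathcal J.$$
Here $\mathcal C$ is the composition algebra of dimension $|U|$, and $\mathcal J$ is a Jordan algebra of hermitian $3\times3$ matrices. By uniqueness, $Q=\hat U\times S$, where $\hat U$ gives the Cayley–Dickson grading of $\mathcal C$ and $S$ is a maximal torus of $\operatorname{Aut}\mathcal J$.

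By Lemma 1(c) we may take $a\in\operatorname{Aut}\mathcal J$. The normalizer of $S$ permutes the diagonal idempotents through a surjection $\operatorname{Aut}\Sigma\to S_3$, which kills the central element $-1$. So $a$ fixes pointwise each $\mathfrak g_u$ with $u\in U\setminus0$. These spaces have dimension $1+\log_2|U|$. Maximality of $m(g)$ now excludes $A_2$ and $C_3$, leaving $F_4$.

The nonzero classes of $\Lambda/2\Lambda$ are twelve classes of short roots and three classes of eight long roots each. If $E\ne2X(Q)$, then $E$ contains $\gamma+u$ with $\gamma$ long and $u\ne0$. The space $\mathfrak g_u$ and eight long root spaces then give a weight of multiplicity at least $(k+1)+4$. This contradicts $m(g)=4$.

So $E=2X(Q)$, and $A=\hat U\times S[2]\times\langle a\rangle$ is unique. Let $V$ be the character group of the first factor. Let $O$ be the preimage of $\Lambda_0/2\Lambda$ in the character group of the other two. Then $m$ equals $4$ on $O\setminus0$, equals $k+1$ on $V\setminus0$, equals $1$ outside $O\oplus V$, and vanishes elsewhere. Hence $W$ stabilizes $\{O,V\}$.

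By the uniqueness just proved, $W$ is transitive on the weights of multiplicity 4. There are 7 of them, or 14 if $k=3$. The kernel of $W(Q)$ on $X(Q)/2X(Q)$ is $\{\pm1\}$. So Lemma 1(b,d) gives
$$|W_g|\ge8|W(Q)|=8\cdot1152\cdot4^k|GL(V)|.$$
Seven times this number is $168\cdot6\cdot4^{k+3}|GL(V)|$, the order of the stabilizer of the ordered pair $(O,V)$. This proves row 12.

### 5.3. Exponent 6: row 11

We first show that some weight has order 3. Otherwise the Sylow 2-subgroup of $A$ is tight, and it has a descent $(Q,-1,E)$ as in 5.2. An element of $A$ of order 3 induces $y\in W(Q)$ acting trivially on $X(Q)/E$. Also $y\ne1$, since $a$ inverts $Q=C_K(Q)$.

For type $F_4$ this is impossible, as the kernel is $\{\pm1\}$. For Cartan type, $(1-y)(R/2R)$ would be a nonzero nondegenerate subspace of the totally isotropic space $E/2R$, which is also impossible.

By 5.1, $A$ therefore comes from one of the first two lines of the first table. Both occur: in Tits's construction take $\hat U\times A_3$, where $A_3$ is the tight subgroup $\mathbb Z_3^3\subset F_4$ or $\mathbb Z_3^2\subset PGL_3$.

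The Weyl group of $A_3$ in $\operatorname{Aut}\mathcal J$ is $SL_3(3)$ or $GL_2(3)$, and that of $\hat U$ in $\operatorname{Aut}\mathcal C$ is $GL(U)$ [EK1]. The normalizer of $A$ acts on $\mathfrak g^{\hat U}=\operatorname{Der}\mathcal J$, so $W$ is exactly their product.

### 5.4. Rows 8–10

Let $w$ belong to the second table of 5.1, and put $A_w=\langle a,T^w\rangle$. This group has exponent $d$. A finite tight group containing it has a weight of order $d$. None of the orders allowed by 5.1 is a proper multiple of $|A_w|=d|Y|$. So $C_K(A_w)=A_w$.

Suppose $y$ centralizes $w$ and is trivial on $Y$. By the proof of Lemma 1(b,d), some lift of $y$ centralizes $A_w$. Hence $y\in\langle w\rangle$. Comparing the last two columns of the table shows that **the centralizer of $w$ maps onto $\operatorname{Isom}(Y,b)$**. This gives the description of $N$ stated in Section 2.

The radical of $b$ contains no root class, since in the two degenerate cases nonzero vectors of $(1-w)R^*$ have norm at least 3. Every other class contains a root. For prime $d$ this follows from transitivity of the isometry group.

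For $d=4$, use $2\lambda\equiv(1+w)\lambda$ modulo $(1-w)R$. The isometry orbits outside the radical are met as follows.

* The 24 roots of $D$ give $2Y\setminus0$.
* Roots orthogonal to $D$, which exist for $k\ge2$, give the other nonradical elements of order 2. Such a root $\gamma$ is not in $2Y$. Otherwise $\gamma/2$ would be the projection of a lattice vector to $D^\perp$, but these projections have integral norm.
* The remaining $24\cdot2^k$ roots $\gamma$ give the elements of order 4, because $(1+w)\gamma\in D$.

So $E/(1-w)R$ is zero or the radical. This gives exactly the groups of rows 8–10.

To compute $m$, note that a free $\langle w\rangle$-orbit of roots contributes 1 to each of the $d$ characters over its class. The only nonfree orbits are the pairs $\pm\gamma$ orthogonal to $D$. The element $a$ acts as an involution on the corresponding $\mathfrak{sl}_2$. So such a pair contributes 1 to each of the two characters of order 2 over its class.

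**Row 10.** The count gives $m=3$ on $X\setminus0$ for $d=3$, and $m=2$ for $d=5$. For $d=4$, it gives $m=2$ on elements of order 4 and $m=3$ on elements of order 2. So every element of order $d$ has Cartan type. By Lemma 1(b), $W$ contains all transvections, hence $SL_3(\mathbb Z_d)$. Since $W_g=N$ lies in $SL_3(\mathbb Z_d)$, equality holds.

**Row 8.** All weights other than $\pm g$ have multiplicity 1. They therefore have type $G_2$, which accounts for that line of Lemma 2. The elements $w$ and $w^{-1}$ are conjugate and have opposite forms $b$. So Lemma 1(c,d) gives the stated $W$.

**Row 9.** The weights of order 4 and multiplicity 2 form $\Omega=g+2X$. They have Cartan type, so $W$ is transitive on $\Omega$ by Lemma 1(c). The other weights $\lambda$ of order 4 have $(m(\lambda),m(2\lambda))=(1,2)$, which accounts for the sixth line of Lemma 2.

Let $W^M\subset W$ be the subgroup preserving $M$ and fixing the $u_j$. We claim it is transitive on $\Omega$.

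* For $k=1$ there is nothing to prove.
* For $k=2$, the only non-weights of order 2 are $u_1$ and $u_1+2g$. So any element of $W$ can be moved into $W^M$ by the maps $u_1\mapsto u_1+2g$ and $y_i\mapsto y_i+u_1$. These lie in $N$ and fix $\Omega$ pointwise.
* For $k=3$, the kernel of the action on $\Omega$ contains $GL(\langle u_1,u_2\rangle)$, and the 3-part of its order is 3. By the Frattini argument, the normalizer of the subgroup of order 3 in $GL(\langle u_1,u_2\rangle)$ is transitive on $\Omega$. It preserves both $M$ and $\langle u_1,u_2\rangle$, which proves the claim.

The stabilizer of $g$ in $W^M$ is its stabilizer in $SL(M)$. An element sending $g$ to $-g$ negates $b$, so it also has determinant 1. The group $W^M$ is 2-transitive on the four pairs $\{\pm\lambda\}\subset\Omega$. So the stabilizer of a pair is maximal of index 4, and lies in no subgroup of index 2.

Hence $W^M\subset SL(M)$. By counting, it is the full stabilizer of $2g$, and $W=W^MN$.

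### 5.5. Row 13

Let $s$ be the involution with $\mathfrak g^s=\mathfrak{so}_n\oplus\mathfrak c$, where $n=8+2^k$ and $\mathfrak c=\mathbb C,\ \mathfrak{sl}_2,\ 0$ for $k=1,2,3$. Its $(-1)$-eigenspace has dimension $2^{k+4}$.

Put $H=C_K(s)$. The element $-1$ of $\mathrm{Spin}_n$ maps to $s$, as does $-1$ in the factor $\mathbb G_m$ or $SL_2$. For $k\ge2$, $H$ is connected and its kernel on $\mathfrak g^s$ is $\langle s\rangle$. For $k=1$ the kernel is $\mathbb G_m$; the second component of $H$ inverts it and acts on $\mathfrak{so}_{10}$ through $O_{10}\setminus SO_{10}$.

**Construction.** The set $P$ of row 13 has $n$ distinct points. Direct calculation gives the following.

* For $k=3$, $P$ is balanced.
* For $k=2$, $P\triangle V$ is balanced, where $V=\langle h,g+z_1\rangle$.
* For $k=1$, $\sum_{q\in P}q=h$, and $\sum_Pxy=0$ for affine functions $x,y$ that are constant along $h$. Put $V=\langle h\rangle$.

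Let the dual group $\bar A$ of $X_1$ act on $\mathfrak{so}_n$ through the affine functions on $P$, and on $\mathfrak c$ with weights $V\setminus0$. For $k\ge2$, let $A$ be its preimage in $H$.

For $k=1$, choose $x_0\in H$ inducing an outer element of $\bar A$. Lift each inner element to $\mathrm{Spin}_{10}$, and multiply the lift by $i\in\mathbb G_m$ if it does not commute with $x_0$. Let $A$ be generated by these elements, $x_0$ and $s$.

In all cases $A$ is abelian and tight, with $A/\langle s\rangle=\bar A$. For $q,q'\in P$, conjugation by the Clifford product of the corresponding unit vectors acts on $A$ by the *twist* $x\mapsto xs^{(q+q')(x)}$. So $W$ contains the twists by all elements of $X_1$. In particular $m$ is constant on $X\setminus X_1$, with value $2^j$.

**Identification.** First let $j=0$. Counting differences of points of $P$ and adding the weights of $\mathfrak c$ gives $m(g)=4$, $m(h)=k+1$, and $m\le2$ elsewhere. The nonzero non-weights are $g+h$ and the elements of $y+z+\langle g,h\rangle$, where $y$ and $z$ are nonzero combinations of the $y_i$ and the $z_i$.

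By 5.2, $A$ is not elementary abelian. So $2X=\langle c\rangle$ has order 2, and 5.1 forces $m(c)=0$. For $k=1$ this gives $c=g+h$. For $k\ge2$, the symmetry $y_1\mapsto y_2\mapsto y_1+y_2+h$ of $P$ lifts to $W$, so it fixes $c$. Again $c=g+h$.

The groups with $j>0$ are the subgroups killed by $y_i+z_i$ for $i\le j$, and they too have $m(c)=0$. Thus weights of order 4 have $(m(\lambda),m(2\lambda))=(2^j,0)$. This accounts for the three cases of 5.1 with $m(2g)=0$.

**Weyl group.** The element $s$ is the only nontrivial square in $A$. So $N_K(A)\subset H$, and $W$ preserves $P$ up to translation.

Conversely, let $\varphi\in\operatorname{Aut}X$ preserve $P$ up to translation. For $k\le2$ it preserves $V$, which is determined by the sums above. So its action on $\bar A$ is induced by an element of $H^\circ$. After conjugating by that element, $\varphi$ differs from the inclusion of $A$ by a cocycle of $\bar A$ with values in $Z(H^\circ)$.

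For $k\ge2$ this cocycle is a twist. For $k=1$, conjugate by $\mathbb G_m$ to make it trivial on $x_0$. Its values are then fixed by $x_0$, so it is again a twist. Hence $\varphi\in W$.

### 5.6. Row 14 and the end of the proof

Only the $C_3$ line of Lemma 2 remains. In $E_7$, take $Q$ of type $F_4$ and an isomorphism $\psi:\Lambda/\Lambda_0\to U$. Put $w(\lambda+u)=-\lambda+\psi(\lambda)+u$. Then $E=\{2\lambda+\psi(\lambda)\}$ contains no weight.

We obtain a pair $(A,g)$ with $g$ of order 2, $m(g)=4$ and $X(A)/\langle g\rangle\cong\Lambda/2\Lambda_0\cong\mathbb Z_4^2\times\mathbb Z_2^2$. This group is not in row 13, where $|2X|=2$. It is not in row 9 or 10, where $m\le3$ for $E_7$. So it is the remaining case. Its $C_3$ descent shows that $X(A)\cong\mathbb Z_4^2\times\mathbb Z_2^3$.

Each nonzero class of $X(Q)/E$ has total multiplicity at most 3, so $W$ fixes $g$. The groups $B[2]$ and $S[2]$ both have order 16, so they coincide. The centralizer of $w$ in $W(Q)$ is generated by the translations and by $W(F_4)$, the latter acting on $U$ through $\psi$. Lemma 1(d) gives the stated $W$.

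The list has no repetitions. Entries with isomorphic infinite $X$ differ in $\Sigma$ or in the root space dimensions. Entries with isomorphic finite $X$ differ in the values taken by $m$.

It remains to decide when $\beta=1$. For a group of Cartan type with $w$ inner, $\beta=1$ exactly when the lifts of $B$ are fixed by $w$. This means $E\supset(1-w)R^*$, which gives the cases named in Theorem D.

Every other finite group in $E_6$ or $E_7$, except $\mathbb Z_3^2\times\mathbb Z_2^3$, has a weight of type $F_4$ or $BC_2$. By 4.1 it is then outer in $E_6$, and has $\beta\ne1$ in $E_7$. In the exceptional case, the fixed algebra of $\mathbb Z_3^2$ is $G_2$. So this subgroup lies in no torus. Commuting semisimple pairs in a simply connected group are toral, so $\beta\neq1$. This proves Theorem D. ∎

## 6. Proofs of the main results

Now let $\mathbb F$ be arbitrary. The group $K$ is the adjoint group extended by the diagram automorphisms [St]. The automorphism group scheme of $\mathfrak g$ is smooth in every characteristic [KY]. So it is the base change of a smooth group scheme over $\mathbb Z$, also written $K$.

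### 6.1. Reduction to tight groups

We adapt the argument of [EK2]. The support of a grading generates a finitely generated abelian group. The grading corresponds to an embedding in $K$ of the dual diagonalizable group scheme $D$ [EK1, Ch. 1].

The centralizer $C_K(D)$ is smooth, with reductive identity component [CGP, A.8.10 and A.8.12]. Let $S$ be a maximal torus of it. The connected scheme $D^\circ$ is central in $C_K(D)^\circ$, so it lies in $S$. Hence $Q=DS$ is smooth and tight. In particular $X(Q)$ has no $p$-torsion. The grading is $\Gamma(Q,\alpha)$, where $\alpha$ is restriction to $D$. The equality $Q=DQ^\circ$ says that $\alpha$ is injective on $U$.

Conversely, let $Q$ be tight and $\alpha$ injective on $U$. Then $Q=DQ^\circ$, so $Q^\circ$ is a maximal torus of $C_K(D)$. Maximal tori are conjugate. So the isomorphism class of the grading determines $Q$ up to conjugacy, and $\alpha$ up to $W(Q)$.

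### 6.2. Change of characteristic

For a diagonalizable group $D$, the scheme $\operatorname{Hom}(D,K)$ is smooth, and so are the transporters between homomorphisms [SGA3, XI, 4.2 and 5.2]. In particular conjugacy classes of homomorphisms are open and closed. The classification is therefore the same over all algebraically closed fields of characteristic 0.

Let $p>0$. Let $\mathcal O$ be the Witt ring of $\mathbb F$, and $\mathbb L$ an algebraic closure of its fraction field.

**Lemma 3.** *Suppose $X(D)$ is finitely generated without $p$-torsion. Conjugacy classes of homomorphisms $D\to K$ over $\mathbb F$ and over $\mathbb L$ are in bijection. The bijection is natural in $D$ and preserves weight multiplicities on $\operatorname{Lie}K$.*

*Proof.* By smoothness and Hensel's lemma, a homomorphism over $\mathbb F$ lifts to $\mathcal O$, uniquely up to conjugacy. The same holds over the ring of integers of any finite extension. This defines a natural map on classes that preserves multiplicities.

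*Injectivity.* Suppose two lifts are conjugate over $\mathbb L$. After applying a diagram automorphism, they are conjugate under $K^\circ(\mathbb L)$. Fix $n$ prime to $p$, and evaluate both lifts on generators of $D[n]$. The two resulting points of $K^r(\mathcal O)$ have the same image in the affine quotient $K^r/\!/K^\circ$, so their reductions do too.

By Seshadri's theorem [Se], the orbit closures of the reductions meet. These orbits are closed, so the reductions are conjugate on $D[n]$. The transporters form a decreasing directed family of nonempty closed sets, and the union of the $D[n]$ is dense. So the reductions are conjugate on $D$.

*Surjectivity.* Write $D=D^\circ\times D_1$ with $D_1$ finite. Over $\mathbb L$, the image of $D_1$ normalizes a maximal torus of the centralizer of the image of $D^\circ$ [BM]. So we may assume that $D^\circ$ maps to $T$ and $D_1$ to $N_K(T)$.

Let $\bar{\mathcal O}$ be the valuation ring of $\mathbb L$. The quotient $T(\mathbb L)/T(\bar{\mathcal O})$ is a $\mathbb Q$-vector space, so its first $D_1$-cohomology vanishes. Conjugating by $T(\mathbb L)$ therefore makes the homomorphism integral over a finite extension. It is then a lift of its own reduction. ∎

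**Proof of Theorem A.** A homomorphism $D\to K$ is an embedding with tight image exactly when its weights generate $X(D)$ and $m(0)=\operatorname{rank}X(D)$. Its Weyl group is the stabilizer of its conjugacy class in $\operatorname{Aut}X(D)$.

By Lemma 3, the tight groups in characteristic $p$ are therefore those of Theorem D with $p\nmid|U|$, and they have the same Weyl groups. Now apply 6.1. ∎

**Proof of Corollary B.** Fine gradings correspond to maximal diagonalizable subgroup schemes. These are tight by 6.1, and Lemma 3 respects inclusions up to conjugacy.

In rows 6, 7, 10 and 13, there are 3, 7 and 6 entries for $E_6$, $E_7$ and $E_8$ that are by construction proper subgroups of an entry with the same prime divisors of $|U|$. The remaining 14 entries for each algebra are the known fine gradings in characteristic 0. Deleting those with $p\mid|U|$ gives the stated numbers. ∎

**Proof of Corollary C.** Zariski closure identifies conjugacy classes of closed abelian subgroups of $K_c$ with those of diagonalizable subgroups of $K(\mathbb C)$, and it preserves Weyl groups.

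Apply the maximal torus argument of 6.1 inside $K_c$. It partitions $\operatorname{Hom}(\mathbb Z^n,K_c)/K_c$ according to $Q$ and the $W$-orbit of a surjection $\mathbb Z^n\to\pi_0(Q)$. There are finitely many parts, and each is the image of a coset of a compact torus. So the parts are compact and connected, and they are the components. Dualizing gives the first assertion.

The number of components is thus $\sum_Q\nu(Q)\,n_U$. Here $\nu(Q)$ is the index in $\operatorname{Aut}U$ of the image of $W$, and $n_U$ is the number of subgroups of $(\mathbb Q/\mathbb Z)^n$ isomorphic to $U$. For $E_8$ and $n\le5$, the contributing entries are:

| $U$ | $\nu$ | $n_U$ for $n=4$ | $n_U$ for $n=5$ |
|---|---|---|---|
| $0$ | 1 | 1 | 1 |
| $\mathbb Z_2^3$ | 1 | 15 | 155 |
| $\mathbb Z_3^3$ | 2 | 40 | 1210 |
| $\mathbb Z_4^3$ | 2 | 120 | 9920 |
| $\mathbb Z_5^3$ | 4 | 156 | 20306 |
| $\mathbb Z_6^3$ | 2 | 600 | 187550 |
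| $\mathbb Z_2^5$ (rows 3 and 7) | $868+1$ | 0 | 1 |
| $\mathbb Z_3^5$ | 56628 | 0 | 1 |
| $\mathbb Z_4\times\mathbb Z_2^4$ | 28 | 0 | 31 |
| $\mathbb Z_4^3\times\mathbb Z_2^2$ | 896 | 0 | 155 |

For $n=3$ only the first six lines contribute, each with $n_U=1$. The totals are $12$, $2160$ and $675985$. Since $E_8$ is connected, these also count the components of $\operatorname{Hom}(\mathbb Z^n,E_8)$. ∎
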